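\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BL}{\mathbb{L}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short construction of the motivic intersection complex
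in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Wildeshaus's theorem that the motivic intersection
complex exists on schemes with regular normalization, and on schemes of
dimension at most two. The original hypothesis on residue fields turns out
to be unnecessary.
\end{abstract}

\bigskip
\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14F42
(14C15, 14J17, 19E15).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $j:U\into X$ be the immersion of a dense open regular sub-scheme. For
sheaves, the intersection complex of $X$ is obtained from the perverse
$t$-structure, which is not available for motives. Wildeshaus \cite{W1}
found a definition that needs weights only: the \emph{motivic intersection
complex} is a Chow motive over $X$ which extends $\one_U$, and whose
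endomorphisms are determined by their restriction to $U$. Its uniqueness is
formal, but its existence is not. The existence theorem
\cite[Thm.~3.11]{W1} covers schemes whose normalization is regular, and
schemes of dimension at most two whose normalization has perfect residue
fields at its singular points. The purpose of this paper is to give a
simpler proof, which works for all residue fields. \\

Let us recall how the theorem is proved in \cite[Sect.~4]{W1}. One chooses
a resolution of the normalization $X^{norm}$ whose exceptional divisor has
normal crossings and smooth components. Gysin morphisms and the K\"unneth
components of these curves give a projector, as in
\cite[Thm.~2.2]{W2}. To see that the resulting motive has no superfluous
endomorphisms, one stratifies $X^{norm}\times_X X^{norm}$ and distinguishes
four kinds of closed points. The last kind requires a computation on a
product of two exceptional divisors, which has to be matched with a second
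computation on K\"unneth components. \\

Later work reaches schemes of higher dimension, by heavier means. The theory
of \cite{W3} rests on semi-primary categories and finite dimensionality of
motives; it yields extensions on which the endomorphisms vanishing over $U$
are nilpotent. Vaish \cite{V2} builds motivic weight truncations over a
field from Murre's projectors. Combining them with weight conservativity
of realizations, Rastogi and Vaish \cite{RV} prove existence for threefolds
in characteristic zero. We do not recover these results. \\

Our proof starts from \emph{any} resolution $f:Y\to X$. Let $I$ be the ideal
of endomorphisms of $P:=f_*\one_Y$ vanishing over $U$. It is enough to find
a \emph{right unit} of $I$, that is, an $\varepsilon\in I$ with
$\gamma\varepsilon=\gamma$ for all $\gamma\in I$; the intersection complex
is then $\ker\varepsilon$. We use three observations. First, a motive over
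$X-U$ admits no non-zero morphism to $P$ if its stalks admit none to the
positive powers of the Lefschetz motive $\BL$. This settles the case where
$f$ is finite. Second, if the curves in a fibre are geometrically
irreducible and $n$ in number, then the stalk of $P$ admits at most $n$
independent morphisms to $\BL$, while the intersection matrix splits off
$n$ copies of $\BL$. So the complement admits none. Third, being a right
unit is a linear condition, and therefore descends along a finite separable
field extension by taking the trace. Normal crossings, K\"unneth components,
the fibre product and the four cases are no longer needed. \\

Several of the ingredients are borrowed. The projector defined by the
inverse of the intersection matrix goes back to Mumford \cite{M}. Its
motivic form is due to de~Cataldo and Migliorini \cite[Sect.~3]{CM}, who
also control endomorphisms by cycles of top dimension, and mention the use
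of \'etale neighbourhoods to separate the components of a fibre. A finite
extension of the ground field serves the same end in the proof of
\cite[Thm.~2.2]{W2}. The induction in Proposition~\ref{3A} is the one which
proves orthogonality in Vaish's punctual gluing \cite[Sect.~3]{V1}. Our
contribution is the combination of the criterion on stalks, the dimension
count and the right unit. \\

Section~\ref{1} lists the general properties of motives that we use.
Section~\ref{2} contains the definition and the statement of the existence
theorem (Theorem~\ref{2C}). For completeness, it also reproduces
Wildeshaus's short argument for uniqueness and minimality
(Theorem~\ref{2B}). Section~\ref{3} proves the criterion on stalks, and
treats regular normalizations. Section~\ref{4} treats surfaces. As in
\cite{W1}, the geometric inputs are resolution of singularities in
dimension two and negativity of the intersection matrix. No result of
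\cite{W1} or \cite{W2} is assumed. \\

{\bf Conventions}: As in \cite{W1}, \emph{schemes} are separated and of
finite type over a base $S$, itself of finite type over an excellent scheme
of dimension at most two, and a scheme is called \emph{regular} when its
reduction is. We also use schemes of finite type over arbitrary fields.
Closed subsets carry their reduced structure. The inverse image of a motive
$N$ to a scheme $W$, or to the spectrum of a field $K$, is written $N_W$
or $N_K$.

\section{Review of Beilinson motives}
\label{1}

Denote by $D(X)$ the category of constructible Beilinson motives over $X$
\cite[Def.~14.2.1, Sect.~15]{CD}. It is triangulated, $\BQ$-linear and
pseudo-Abelian. Over any base, put $\BL^d:=\one(-d)[-2d]$ for $d\in\BZ$, and
$\BL:=\BL^1$. For $\pi:E\to\Spec K$ proper, put $h(E):=\pi_*\one_E$. \\

(A)~\emph{Base change and localization}
\cite[Thm.~2.4.50, Cor.~14.2.11, Thm.~15.2.1]{CD}. The categories $D(X)$
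carry the six operations, and $D(X)=D(X_{red})$. For $f$ proper, $f_!=f_*$,
and this functor commutes with both $g^*$ and $g^!$ in a cartesian square.
For $u$ \'etale, $u^*=u^!$, and this functor commutes with direct and inverse
images of both kinds. Complementary closed and open immersions $i$ and $j$
give exact triangles $j_!j^*\to\id\to i_*i^*$ and
$i_*i^!\to\id\to j_*j^*$, and $i_*$ is fully faithful. The second triangle
gives an exact sequence
\begin{equation}\label{loc}
\begin{split}
\Hom(i^*N,i^!N')\xrightarrow{\ \theta\ }\Hom(N,N')
&\longto\Hom(j^*N,j^*N')\\
&\longto\Hom(i^*N,i^!N'[1])\;,
\end{split}
\end{equation}
where $\theta(\varphi)$ is the composition
$N\to i_*i^*N\xrightarrow{i_*\varphi}i_*i^!N'\to N'$. Define
$c:i^!N\to i^*N$ by requiring $i_*c$ to be the composition
$i_*i^!N\to N\to i_*i^*N$. For $N=N'$, the definitions give
\begin{equation}\label{mult}
\theta(\varphi)\,\theta(\psi)=\theta(\varphi c\psi)\;.
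\end{equation}

(B)~\emph{Purity} \cite[Thm.~14.4.1, Thm.~2.4.50]{CD}. If $v$ is an
immersion of pure codimension $d$ between regular schemes, then
$v^!\one\cong\BL^d$. If $\pi$ is smooth of pure relative dimension $e$, then
$\pi^!\one\cong\BL^{-e}$. \\

(C)~\emph{Continuity} \cite[Prop.~4.3.4, Prop.~14.3.1]{CD}. A morphism in
$D(W)$ which vanishes at a generic point of a reduced scheme $W$ vanishes on
a neighbourhood of that point. Base change from a field to its perfect
closure is an equivalence of categories (combine continuity with
\cite[Prop.~2.1.9, Thm.~14.3.3]{CD}). \\

(D)~\emph{Chern classes and traces.} Beilinson motives are oriented
\cite[Sect.~14]{CD}. Thus a line bundle $\CL$ on $W$ has a class
$c_1(\CL):\BL\to\one_W$, which is compatible with inverse images and
vanishes for trivial $\CL$. If $W$ is proper over a field, we use the same
symbol for the adjoint $\BL\to h(W)$. Over a perfect field $K$, the category
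$D(\Spec K)$ is Voevodsky's category of geometrical motives with rational
coefficients \cite[Thm.~16.1.4]{CD}, \cite[Chap.~5]{VSF}. In particular,
\[
\Hom_V(\BL^d,\one_V)=\CH^d(V)_\BQ
\]
for $V$ smooth over $K$ and $d\in\BZ$, and a smooth projective curve $C$
over $K$ has a trace $\tr_C:h(C)\to\BL$ satisfying
\[
\tr_C\circ\, c_1(\CL)=\deg_K\CL\;\in\;\BQ=\End(\BL)\;.
\]
Finally, let $t:\Spec K\to\Spec k$ be a finite separable extension of an
arbitrary field. Then $\one\to t_*\one$ is split by the trace divided by
$[K:k]$. Since $t_*t^*N=t_*\one\otimes N$, the unit
$\eta:\id\to t_*t^*$ has a natural retraction $\rho:t_*t^*\to\id$. \\

(E)~\emph{Weights} \cite[Thm.~3.3, Thm.~3.8]{H}. The category $D(X)$ has a
weight structure in the sense of Bondarko \cite{Bo}. Its objects of weight
zero are called \emph{Chow motives} over $X$. They include all direct
factors of $f_*\one_Y$, for $f:Y\to X$ proper and $Y$ regular. If $N$ is a
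Chow motive and $i$ a closed immersion, then $i^*N$ has weights $\le0$ and
$i^!N$ has weights $\ge0$. If $N$ has weights $\le0$ and $N'$ has weights
$\ge0$, then $\Hom(N,N'[1])=0$.

\section{Definition and main results}
\label{2}

From now on, $j:U\into X$ is a dense open regular sub-scheme, with
complement $i:Z\into X$. By (A), we may and do assume that $X$ is reduced.

\begin{Def}[{\cite[Def.~2.1]{W1}}]\label{2A}
A \emph{motivic intersection complex} on $X$ is a Chow motive $M$ over $X$,
together with an isomorphism $\alpha:j^*M\isoto\one_U$, such that
$j^*:\End(M)\to\End(j^*M)$ is injective.
\end{Def}

\begin{Thm}[{\cite[Thm.~3.1]{W1}}]\label{2B}
Let $(M,\alpha)$ be a motivic intersection complex, $N$ a Chow motive over
$X$, and $\beta:j^*N\isoto\one_U$ an isomorphism. \\[0.1cm]
(a)~If $(N,\beta)$ is also a motivic intersection complex, then
$\alpha^{-1}\beta$ extends to a unique isomorphism $N\cong M$. \\[0.1cm]
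(b)~In general, $\alpha^{-1}\beta$ extends to an isomorphism
$N\cong M\oplus i_*R$, for a Chow motive $R$ over $Z$.
\end{Thm}

\begin{proof}
By (E), the last term of (\ref{loc}) is zero for Chow motives. Hence
$\alpha^{-1}\beta$ and its inverse extend to morphisms $\psi:N\to M$ and
$\varphi:M\to N$. For any such choices, $\psi\varphi-\id_M$ vanishes over
$U$, and so is zero. In case (a), we get $\varphi\psi=\id_N$ by symmetry, so
every choice of $\psi$ is the inverse of one fixed $\varphi$. In general,
$N\cong M\oplus N_0$ with $N_0:=\ker(\varphi\psi)$. As $j^*N_0=0$, we have
$N_0\cong i_*R$ with $R\cong i^*N_0\cong i^!N_0$. By (E), $R$ has weight
zero.
\end{proof}

We may therefore write $j_{!*}\one_U$ for $M$. Here is the main result.

\begin{Thm}\label{2C}
The motive $j_{!*}\one_U$ exists under either of the following
hypotheses. \\[0.1cm]
(a)~The normalization of $X$ is regular. \\[0.1cm]
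(b)~$\dim X\le2$.
\end{Thm}

This is \cite[Thm.~3.11]{W1}, without the condition on residue fields
in~(b). We do not assume $X$ to be equidimensional. Parts (a) and (b) are
proved in Sections~\ref{3} and~\ref{4}, respectively.

\section{A vanishing criterion}
\label{3}

By a \emph{resolution} of $X$ we mean a proper morphism $f:Y\to X$ which is
an isomorphism over $U$, such that $Y$ is reduced and regular, and
$f^{-1}(U)$ is dense in $Y$. Given a resolution, put
\[
P:=f_*\one_Y\;,\qquad
I:=\ker\bigl(j^*:\End(P)\longto\End(\one_U)\bigr)\;.
\]
Thus $P$ is a Chow motive extending $\one_U$. By base change, its stalk at a
point $\Spec K\to X$ is $P_K=h(Y\times_X\Spec K)$.

\begin{Prop}\label{3A}
Let $i_T:T\into X$ be a closed subset contained in $Z$, and $N\in D(T)$.
Assume that
\[
\Hom(N_K,\BL^d)=0
\]
for all field-valued points $\Spec K\to T$ and all $d\ge1$. Then
$\Hom(N,i_T^!P)=0$.
\end{Prop}

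\begin{proof}
For a closed subset $w:W\into Y$ contained in $f^{-1}(T)$, put
\[
H(W):=\Hom(N_W,w^!\one_Y)\;.
\]
By base change and adjunction, $\Hom(N,i_T^!P)=H(f^{-1}(T))$. We show by
Noetherian induction that all $H(W)$ are zero. Let $W\neq\emptyset$ and
$\varphi\in H(W)$. Choose a generic point $y$ of $W$. Since $f^{-1}(Z)$ is
nowhere dense, $d:=\dim\CO_{Y,y}$ is at least one. Since $W$ is excellent, a
small open neighbourhood $V$ of $y$ in $W$ is regular, and of pure
codimension $d$ in $Y$. By (B), $w^!\one_Y$ restricts to $\BL^d$ on $V$. The
hypothesis thus shows that $\varphi$ vanishes at $y$. By (C), it vanishes on
$V$ after shrinking $V$. By (\ref{loc}), it then comes from $H(W-V)$, which
is zero by induction.
\end{proof}

To apply this, we need to know the morphisms from the motive of a curve to
the powers of $\BL$.

\begin{Prop}\label{3B}
Let $E$ be a proper scheme of dimension at most one over a field $K$, and
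$E_1,\ldots,E_n$ $(n\ge0)$ its irreducible components of dimension
one. \\[0.1cm]
(a)~The vector space $\Hom(h(E),\BL^d)$ has dimension at most $n$ for $d=1$,
and is zero for $d\ge2$. \\[0.1cm]
(b)~There are morphisms $b_\mu:h(E)\to\BL$, $1\le\mu\le n$, such that
\[
b_\mu\circ c_1(\CL)=\deg_K(\CL|_{E_\mu})
\]
for all line bundles $\CL$ on $E$.
\end{Prop}

\begin{proof}
Pass to the perfect closure of $K$, and then to reduced schemes. This does
not change the groups of morphisms, by (C) and (A), nor the topological
space of $E$. It divides the degrees on $E_\mu$ by a positive integer
independent of $\CL$, namely the geometric multiplicity of $E_\mu$. So we
may assume that $K$ is perfect and $E$ reduced.

(a)~Let $V\subset E$ be the open subset where $E$ is smooth of dimension
one, and $\pi$ its structure morphism. Then $V$ has $n$ connected
components, and $\Sigma:=E-V$ is finite and \'etale over $K$. Apply
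$\Hom(-,\BL^d)$ to the triangle $\pi_!\one_V\to h(E)\to h(\Sigma)$. By
adjunction, (B) and (D), we get an exact sequence
\[
\CH^{-d}(\Sigma)_\BQ\longto\Hom(h(E),\BL^d)\longto\CH^{1-d}(V)_\BQ\;.
\]
The first term is zero for $d\ge1$. The last is $\BQ^n$ for $d=1$, and zero
for $d\ge2$.

(b)~The normalization $C$ of $E_\mu$ is a smooth projective curve. Let
$b_\mu$ be the inverse image $h(E)\to h(C)$, followed by $\tr_C$.
\end{proof}

\begin{Cor}\label{3C}
If the resolution $f$ is finite, then $\Hom(i^*P,i^!P)=0$, and hence $I=0$.
\end{Cor}

\begin{proof}
By Proposition~\ref{3B}~(a) with $n=0$, Proposition~\ref{3A} applies to
$T=Z$ and $N=i^*P$. The second claim follows from (\ref{loc}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{2C}~(a)]
As $X$ is excellent, its normalization is a finite resolution. By
Corollary~\ref{3C}, $P$ is a motivic intersection complex.
\end{proof}

\section{On existence in dimension two}
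\label{4}

Assume now that $\dim X\le2$. By Lipman's theorem (\cite{L2}, see also
\cite[Thm.~1.1]{Ar}), a reduced excellent scheme of dimension at most two
becomes regular after finitely many normalizations and blow-ups of singular
points. Hence $X$ has a resolution $f:Y\to X$. Fix any one, and keep the
notation $P$ and $I$. \\

We have $\dim Y\le2$, so the nowhere dense subset $f^{-1}(Z)$ has dimension
at most one. Therefore the fibres of $f$ have dimension at most one. The
generic point of a curve in a fibre is one of the finitely many generic
points of $f^{-1}(Z)$, and the other points of that curve are closed in $Y$.
As $f$ is proper, it follows that
\[
F:=\{x\in X\mid\dim f^{-1}(x)=1\}\subset Z
\]
is a finite set of closed points, and that $f$ is finite over $X-F$. \\

For $x\in F$ with residue field $k$, the one-dimensional components
$E_1,\ldots,E_n$ of $E:=f^{-1}(x)$ are divisors on the regular scheme $Y$.
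Their intersection matrix
\[
G:=\bigl(\deg_k\CO_Y(E_\nu)|_{E_\mu}\bigr)_{1\le\mu,\nu\le n}
\]
is negative definite, hence invertible (\cite[p.~6]{M},
\cite[Lemma~14.1]{L1}). Normality of $X$ is irrelevant here: $f$ factors
through the normalization, and $G$ is the direct sum of the matrices
attached to the points above $x$, each multiplied by a residue degree.

\begin{Prop}\label{4A}
Let $i_x:x\into X$ be a point of $F$. Put $A:=i_x^*P$ and $B:=i_x^!P$, and
let $c:B\to A$ be as in (A). Then there is a morphism $\sigma:A\to B$ such
that
\[
\varphi c\sigma=\varphi\quad\text{for all}\quad\varphi:A\longto B\;.
\]
\end{Prop}

\begin{proof}
\emph{First assume that all $E_\nu$ are geometrically irreducible.} Recall
that $A=h(E)$. The class $c_1(\CO_Y(E_\nu))$ is adjoint to a morphism
$\BL\to P$ over $X$. This morphism vanishes over $X-\{x\}$, because
$\CO_Y(E_\nu)$ is trivial on $Y-E$. By localization, it factors through
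$i_{x,*}B\to P$. Applying $i_x^*$, we obtain
\[
a_\nu:\BL\longto B\quad\text{with}\quad
ca_\nu=c_1\bigl(\CO_Y(E_\nu)|_E\bigr)\;.
\]
Together with the $b_\mu$ of Proposition~\ref{3B}~(b), this gives morphisms
\[
\BL^{\oplus n}\xrightarrow{\ a\ }B\xrightarrow{\ c\ }A
\xrightarrow{\ b\ }\BL^{\oplus n}\quad\text{with}\quad bca=G\;.
\]
Put $\sigma:=aG^{-1}b$. Then $c\sigma$ is an idempotent endomorphism of $A$,
and
\[
A\cong A_0\oplus\BL^{\oplus n}\;,\quad\text{where}\quad
A_0:=\ker(c\sigma)\;.
\]
For any field extension $K$ of $k$, the scheme $E\otimes_kK$ still has
exactly $n$ components of dimension one. By Proposition~\ref{3B}~(a),
\[
\Hom(A_K,\BL)\cong\Hom(A_{0,K},\BL)\oplus\BQ^n
\]
has dimension at most $n$, and $\Hom(A_K,\BL^d)=0$ for $d\ge2$. Therefore
$\Hom(A_{0,K},\BL^d)=0$ for all $d\ge1$. Proposition~\ref{3A} now gives
$\Hom(A_0,B)=0$. As $\id_A-c\sigma$ factors through $A_0$, we get
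$\varphi(\id_A-c\sigma)=0$ for all $\varphi:A\to B$.

\emph{In general,} choose a finite separable extension
$t:\Spec K\to\Spec k$ over which all components of $E$ become geometrically
irreducible. There is an \'etale morphism $u:X'\to X$ whose fibre over $x$
is $t$: lift $t$ by \cite[Prop.~18.1.1]{EGA}, and remove any other points
above $x$. The base change of $f$ is a resolution of $X'$ with respect to
$u^{-1}(U)$. By (A), the morphism which plays the role of $c$ on $X'$ is
$t^*c:t^*B\to t^*A$. The first case thus provides $\sigma':t^*A\to t^*B$
such that $t^*(\varphi c)\circ\sigma'=t^*\varphi$ for all $\varphi:A\to B$.
With $\eta$ and $\rho$ as in (D), put
\[
\sigma:=\rho_B\circ t_*\sigma'\circ\eta_A\;.
\]
Naturality of $\rho$ and of $\eta$ gives
\[
\varphi c\sigma
=\rho_B\circ t_*\bigl(t^*(\varphi c)\circ\sigma'\bigr)\circ\eta_A
=\rho_B\circ t_*t^*\varphi\circ\eta_A
=\rho_B\,\eta_B\,\varphi=\varphi\;.\qedhere
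\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{2C}~(b)]
Write $i_F:F\into X$. By Corollary~\ref{3C} applied to $X-F$, an
endomorphism of $P$ vanishes over $U$ if and only if it vanishes over $X-F$.
By (\ref{loc}), $I$ is therefore the image of
\[
\theta:\Hom(i_F^*P,i_F^!P)\longto\End(P)\;.
\]
The scheme $F$ is a finite disjoint union of points. So
Proposition~\ref{4A} yields $\sigma:i_F^*P\to i_F^!P$ with
$\varphi c\sigma=\varphi$ for all $\varphi:i_F^*P\to i_F^!P$. Put
$\varepsilon:=\theta(\sigma)\in I$. By (\ref{mult}),
\[
\gamma\varepsilon=\gamma\quad\text{for all}\quad\gamma\in I\;.
\]
In particular, $\varepsilon$ is idempotent. Its kernel $M$ is a direct factor
of $P$, hence a Chow motive, and $j^*M=\one_U$ because $j^*\varepsilon=0$.
Consider an endomorphism of $M$ vanishing over $U$, and extend it by zero on
the image of $\varepsilon$. The result is an element $\gamma\in I$ with
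$\gamma\varepsilon=0$. Thus $\gamma=0$, and $M$ is a motivic intersection
complex.
\end{proof}

\begin{Rem}
The proof in \cite[Sect.~4]{W1} establishes the vanishing of
$\Hom(i^*M,i^!M)$, which implies the condition of Definition~\ref{2A}. Our
argument gives this too. Apply (\ref{loc}) to the closed subset $F$ of $Z$.
The contribution of $Z-F$ is zero by Corollary~\ref{3C}. That of $F$ is
contained in $\Hom(i_F^*M,i_F^!P)$. Since $i_F^*M=\ker(c\sigma)$, this group
consists of the $\varphi:i_F^*P\to i_F^!P$ with $\varphi c\sigma=0$, and so
is zero as well.
\end{Rem}

\begin{thebibliography}{VSF}

\bibitem[Ar]{Ar}
M.~Artin, {\it Lipman's proof of resolution of singularities for surfaces},
in: G.~Cornell, J.H.~Silverman (eds.), {\it Arithmetic Geometry},
Springer (1986), 267--287.

\bibitem[Bo]{Bo}
M.V.~Bondarko, {\it Weight structures vs.\ $t$-structures; weight
filtrations, spectral sequences, and complexes (for motives and in
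general)}, J.~$K$-Theory~{\bf 6} (2010), 387--504.

\bibitem[CD]{CD}
D.-C.~Cisinski, F.~D\'eglise, {\it Triangulated categories of mixed
motives}, Springer Monographs in Mathematics, Springer (2019).

\bibitem[CM]{CM}
M.A.A.~de Cataldo, L.~Migliorini, {\it The Chow motive of semismall
resolutions}, Math.\ Res.\ Lett.~{\bf 11} (2004), 151--170. Numbering as in
{\tt arXiv:math/0204067}.

\bibitem[EGA]{EGA}
A.~Grothendieck, J.~Dieudonn\'e, {\it \'El\'ements de g\'eom\'etrie
alg\'ebrique~IV, quatri\`eme partie}, Publ.\ Math.\ IHES~{\bf 32} (1967).

\bibitem[H\'e]{H}
D.~H\'ebert, {\it Structure de poids \`a la Bondarko sur les motifs de
Beilinson}, Compositio Math.~{\bf 147} (2011), 1447--1462;
{\tt arXiv:1007.0219}.

\bibitem[L1]{L1}
J.~Lipman, {\it Rational singularities, with applications to algebraic
surfaces and unique factorization}, Publ.\ Math.\ IHES~{\bf 36} (1969),
195--279.

\bibitem[L2]{L2}
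J.~Lipman, {\it Desingularization of two-dimensional schemes}, Ann.\ of
Math.~{\bf 107} (1978), 151--207.

\bibitem[M]{M}
D.~Mumford, {\it The topology of normal singularities of an algebraic
surface and a criterion for simplicity}, Publ.\ Math.\ IHES~{\bf 9} (1961),
5--22.

\bibitem[RV]{RV}
S.~Rastogi, V.~Vaish, {\it Intersection complex of any threefold as a Chow
motive}, {\tt arXiv:2512.01297} (2025).

\bibitem[V1]{V1}
V.~Vaish, {\it Punctual gluing of $t$-structures and weight structures},
{\tt arXiv:1705.00790} (2017).

\bibitem[V2]{V2}
V.~Vaish, {\it On weight truncations in the motivic setting},
{\tt arXiv:1705.00789} (2017).

\bibitem[VSF]{VSF}
V.~Voevodsky, A.~Suslin, E.M.~Friedlander, {\it Cycles, Transfers, and
Motivic Homology Theories}, Ann.\ of Math.\ Studies~{\bf 143}, Princeton
Univ.\ Press (2000).

\bibitem[W1]{W1}
J.~Wildeshaus, {\it Motivic intersection complex}, in: {\it Regulators},
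Contemp.\ Math.~{\bf 571}, AMS (2012), 255--276; {\tt arXiv:1104.0241}.

\bibitem[W2]{W2}
J.~Wildeshaus, {\it Pure motives, mixed motives and extensions of motives
associated to singular surfaces}, {\tt arXiv:0706.4447}.

\bibitem[W3]{W3}
J.~Wildeshaus, {\it Intermediate extension of Chow motives of Abelian type},
Adv.\ Math.~{\bf 305} (2017), 515--600; {\tt arXiv:1211.5327}.

\end{thebibliography}
\end{document}
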